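\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pdim}{projdim}

\title{Common factors and embedded deformations of monomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

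\begin{abstract}
Briggs, Grifo, and Pollitz proved that, for a ring defined by monomials in a regular sequence, embedded deformations are detected by free summands of the conormal module, and equally by the central or the radical elements of degree two in the homotopy Lie algebra. We give a short proof of their theorem that uses neither support varieties nor the Taylor resolution. When two defining relations have a common factor, a two-term recursion in the minimal model exhibits nonzero iterated brackets of every length.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{embedded deformation of codimension $c$} of a noetherian local ring $R$ is a presentation $\widehat R\cong S/(h_1,\ldots,h_c)$, where $(S,\n)$ is a noetherian local ring and $h_1,\ldots,h_c$ is a regular sequence in $\n^2$. Such a presentation leaves a trace in the homotopy Lie algebra $\pi(R)$, the graded Lie algebra over the residue field $k$ whose enveloping algebra is $\Ext_R(k,k)$: it produces $c$ linearly independent central elements of degree two. Avramov \cite[Problem~4.3]{Avr89} asked for the converse.

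\begin{question}
If $\pi^2(R)$ contains $c$ linearly independent central elements of $\pi(R)$, must $R$ have an embedded deformation of codimension $c$?
\end{question}

Avramov and Halperin \cite{AH87} settled the case in which all of $\pi^2(R)$ is central. Positive answers were obtained by Avramov \cite{Avr89} for rings of small codepth or small linking number, and by L\"ofwall \cite{Lof94} for Koszul algebras. Recently Briggs, Grifo, and Pollitz \cite{BGP25} announced a counterexample, found with Walker, and proved that the answer is positive for monomial rings. Their theorem is the subject of this note.

An element $z$ of $\pi(R)$ is \emph{central} if $\ad(z)=[z,-]$ is zero, and \emph{radical} if some power of $\ad(z)$ is zero. In a list of monomials in a regular sequence $\bm x$, call a monomial \emph{isolated} if no member of $\bm x$ occurs both in it and in another monomial of the list.

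\begin{introthm}[Briggs--Grifo--Pollitz]\label{thmA}
Let $R$ be a local or graded ring with minimal regular presentation $Q/I$, where $I$ is minimally generated by monomials $f_1,\ldots,f_n$ in a regular sequence of $Q$. For each $c\geqslant 0$ the following are equivalent:
\begin{enumerate}
\setcounter{enumi}{-1}
\item At least $c$ of the monomials $f_i$ are isolated.
\item $R$ has an embedded deformation of codimension $c$.
\item $I/I^2$ has a free summand of rank $c$.
\item $\pi^2(R)$ has a subspace of rank $c$ whose elements are central in $\pi(R)$.
\item $\pi^2(R)$ has a subspace of rank $c$ whose elements are radical in $\pi(R)$.
\end{enumerate}
If $f_1,\ldots,f_c$ are isolated, then $Q/(f_{c+1},\ldots,f_n)\to R$ is an embedded deformation of codimension $c$.
\end{introthm}

The difficulty lies in getting from (4) back to (0). In \cite{BGP25} this is done through the cohomological support variety $\V_R(R)$. First, radical elements give hyperplanes containing $\V_R(R)$ by \cite[Theorem~3.1]{BGP24}, a result that relies on the Lusternik--Schnirelmann category of the minimal model. Second, relations with a common factor give points of $\V_R(R)$ by \cite[Lemma~4.3]{BGP25}, which is a computation in a dg algebra resolution built on the Taylor complex.

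We keep from \cite{BGP25} the insight that common factors are the obstruction, and replace both steps by a direct calculation of brackets. It is valid for any ideal $I$. In the statement, $\pi^2(R)$ is identified with the dual of $I/\m I$, where $\m$ is the maximal ideal of $Q$, and $f_1^\vee,\ldots,f_n^\vee$ is the dual basis.

\begin{introthm}\label{thmB}
Let $Q/I$ be a minimal regular presentation of $R$, and let $f_1,\ldots,f_n$ minimally generate $I$. Suppose that $f_1$ and $f_2$ have a common factor in $\m$. If $z\in\pi^2(R)$ satisfies $z(f_1)\neq0$, then
\[
\ad(z)^s(f_2^\vee)\neq 0\qquad\text{for all }s\geqslant0\,.
\]
In particular, every radical element of $\pi^2(R)$ vanishes on $f_1$.
\end{introthm}

The last sentence also follows from the two results just quoted; the contribution here is the proof, given in Section~\ref{s_brackets}. It needs only the acyclicity of the minimal model and the definition of the bracket. Theorem~\ref{thmA} is deduced in Section~\ref{s_deformations}. The one further input is Iyengar's general theorem \cite{Iye01} that free conormal summands give central elements, which plays the same role in \cite{BGP25}.

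The version of Theorem~\ref{thmA} in \cite[Corollary~4.7]{BGP25} has one more equivalent condition, phrased in terms of $\V_R(R)$. Section~\ref{s_support}, which is not needed for Theorem~\ref{thmA}, recovers it from the same calculation. We do not treat the finer results on support varieties in \cite{BGP25}, which have since been extended in \cite{FFK26,Gin26}.

As in \cite{BGP25}, a \emph{minimal regular presentation} $Q/I$ of $R$ has $I\subseteq\m^2$ and is of one of two kinds:
\begin{itemize}
\item (\textbf{Local case}): $(Q,\m,k)$ is a regular local ring and $\widehat R=Q/I$.
\item (\textbf{Graded case}): $Q$ is a positively graded polynomial ring over a field $k$, with irrelevant ideal $\m$, the ideal $I$ is homogeneous, and $R=Q/I$. Generators, regular sequences and deformations are then taken to be homogeneous.
\end{itemize}
No assumption is made on $k$ or on the characteristic.

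\section{Background}\label{s_background}

In the local case the conditions of Theorem~\ref{thmA} concern only $\widehat R$. So from now on we assume $R=Q/I$; completeness will play no role. Fix minimal generators $f_1,\ldots,f_n$ of $I$.

\begin{chunk}\label{c_model}
Let $Q[X]$ be the \textbf{minimal model} of $R$ over $Q$; see \cite[Section~7.2]{Avr10}. It is a dg algebra resolution of $R$ whose underlying algebra is the free strictly graded commutative $Q$-algebra on a set of variables $X=X_1\cup X_2\cup\cdots$. We may take
\[
X_1=\{e_1,\ldots,e_n\}\qquad\text{with}\qquad \del e_i=f_i\,.
\]
Thus $e_i^2=0$, and every cycle of positive degree in $Q[X]$ is a boundary. Minimality means that the differential of $k[X]=k\otimes_QQ[X]$ has image in $(X)^2$.
\end{chunk}

\begin{chunk}\label{c_bracket}
For $i\geqslant2$, the component $\pi^i(R)$ of the \textbf{homotopy Lie algebra} is the $k$-dual of the vector space with basis $X_{i-1}$. We view its elements as linear functionals on the ideal $(X)$ of $k[X]$ that vanish on $(X)^2$ and in all degrees other than $i-1$. Setting $z(f_j)=z(e_j)$ identifies $\pi^2(R)$ with the dual of $I/\m I$.

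The bracket on $\pi^{\geqslant2}(R)$ is dual to the map $(X)/(X)^2\to (X)^2/(X)^3$ induced by $\del$; see \cite[p.~175]{AH87}, or \cite[1.1.5]{BGP25} for the signs used here. We need it only for $\alpha$ and $\beta$ of even degree, where it reads as follows. If $v\in(X)$ and $\del v=\sum_p y_py_p'$ with $y_p,y_p'\in(X)$, then
\begin{equation}\label{e_bracket}
[\alpha,\beta](v)=\sum_p\big(\beta(y_p)\alpha(y_p')-\alpha(y_p)\beta(y_p')\big)\,.
\end{equation}
The formula is usually stated for $v\in X$. It extends to all $v\in (X)$, because the right side depends only on the class of $\del v$ modulo $(X)^3$, and $\del$ maps $(X)^2$ into $(X)^3$.

In the graded case, localizing at $\m$ does not change $k[X]$, and $\pi(R)=\pi(R_\m)$.
\end{chunk}

\begin{chunk}\label{c_iyengar}
We use the following theorem of Iyengar \cite{Iye01}: \emph{if $(S,\n)\to R$ is a surjection of noetherian local rings with kernel $\mathfrak a\subseteq\n^2$, and the $R$-module $\mathfrak a/\mathfrak a^2$ has a free summand of rank $c$, then the central elements of $\pi(R)$ in $\pi^2(R)$ form a space of rank at least $c$.} When $\mathfrak a$ is generated by a regular sequence this is the observation of Avramov \cite{Avr89} recalled in the introduction. The graded statement follows by localizing.
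\end{chunk}

\section{Common factors and the homotopy Lie algebra}\label{s_brackets}

In this section the $f_i$ need not be monomials.

\begin{lemma}\label{l_chain}
If $f_1$ and $f_2$ have a common factor in $\m$, then there are elements $v_s\in k[X]$ of degree $2s+1$, for $s\geqslant0$, such that
\[
v_0=e_2\qquad\text{and}\qquad \del v_{s+1}=e_1v_s\,.
\]
\end{lemma}

\begin{proof}
Write $f_1=ga$ and $f_2=gb$ with $g\in\m$. Put $t_r=g$ for even $r$, and $t_r=-a$ for odd $r$, so that $t_rt_{r-1}=-f_1$ and $t_r=t_{r-2}$. We construct elements $u_r\in Q[X]$ of degree $r$ with
\begin{equation}\label{e_recursion}
\del u_{r+1}=t_ru_r+e_1u_{r-1}\qquad\text{for all }r\,.
\end{equation}
Set $u_r=0$ for $r<0$, and $u_0=b$ and $u_1=e_2$. Then \eqref{e_recursion} holds for $r\leqslant0$. Now let $r\geqslant1$, and suppose that the elements up to $u_r$ have been chosen. Since $e_1^2=0$, we have
\[
\del(t_ru_r+e_1u_{r-1})
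=t_r(t_{r-1}u_{r-1}+e_1u_{r-2})+f_1u_{r-1}-e_1(t_{r-2}u_{r-2}+e_1u_{r-3})=0\,.
\]
So the right side of \eqref{e_recursion} is a cycle of positive degree. It is therefore the boundary of some element $u_{r+1}$.

Let $v_s$ be the image of $u_{2s+1}$ in $k[X]$. As $g\in\m$, equation \eqref{e_recursion} for $r=2s+2$ reduces to $\del v_{s+1}=e_1v_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take the elements $v_s$ of Lemma~\ref{l_chain}, and set $\beta_s=\ad(z)^s(f_2^\vee)\in\pi^{2s+2}(R)$. We have $\beta_s(e_1)=0$: for $s=0$ by the definition of $f_2^\vee$, and for $s>0$ for degree reasons. Since $\del v_{s+1}=e_1v_s$, formula \eqref{e_bracket} gives
\[
\beta_{s+1}(v_{s+1})=[z,\beta_s](v_{s+1})=\beta_s(e_1)z(v_s)-z(e_1)\beta_s(v_s)=-z(f_1)\,\beta_s(v_s)\,.
\]
As $\beta_0(v_0)=1$, it follows that
\begin{equation}\label{e_value}
\beta_s(v_s)=\big({-z(f_1)}\big)^s\neq0\qquad\text{for all }s\geqslant 0\,.
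\end{equation}
In particular $\beta_s\neq0$.
\end{proof}

\begin{remark}
The coefficients $g,-a,g,-a,\ldots$ in \eqref{e_recursion} are the differentials in the classical periodic resolution of $Q/(g)$ over the hypersurface $Q/(ga)$; see \cite{Sha69,Eis80}. The recursion amounts to lifting the map $Q/(g)\to R$, $1\mapsto b$, to resolutions over the Koszul complex $Q[e_1]$. The general principle that vanishing Massey products force nonzero brackets in $\pi(R)$ is also old; see Avramov \cite{Avr82}.
\end{remark}

\section{Embedded deformations of monomial rings}\label{s_deformations}

From here on $f_1,\ldots,f_n$ are monomials in a regular sequence $\bm x$ contained in $\m$. The next fact is standard (compare \cite{Kap62}), and we include a proof for completeness.

\begin{lemma}\label{l_regular}
Let $J$ be generated by a finite list of monomials in $\bm x$, and let $x$ be a member of $\bm x$ that occurs in none of them. Then multiplication by $x$ is injective on $Q/J$.
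\end{lemma}

\begin{proof}
We induct on the sum of the degrees in $\bm x$ of the listed monomials, for all $x$ at once. If all these degrees are at most one, then $J=Q$ or $J$ is generated by part of $\bm x$, and the claim holds because every permutation of $\bm x$ is regular.

Otherwise, choose a member $y$ of $\bm x$ that occurs in a listed monomial of degree at least two. Write $J=J_0+yJ_1$, where $J_0$ is generated by the listed monomials not involving $y$, and $J_1$ by the remaining ones divided by $y$. By induction $y$ acts injectively on $Q/J_0$, whence $(J:y)=J_0+J_1$. This gives an exact sequence
\[
0\longrightarrow Q/(J_0+J_1)\xrightarrow{\ y\ }Q/J\longrightarrow Q/(J_0+(y))\longrightarrow0\,.
\]
By induction $x$ acts injectively on the two outer terms, and so it does on $Q/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
$(0)\Rightarrow(1)$ and $(2)$. Reorder so that $f_1,\ldots,f_c$ are isolated, and set $S=Q/(f_{c+1},\ldots,f_n)$. For $i\leqslant c$, Lemma~\ref{l_regular} shows that each member of $\bm x$ occurring in $f_i$ acts injectively on $S/(f_1,\ldots,f_{i-1})$, and hence so does $f_i$. Thus $f_1,\ldots,f_c$ is a regular sequence in $\m^2S$ with quotient $R$. This proves (1) and the last assertion of the theorem. Moreover $IS/I^2S\cong R^c$ is a quotient of $I/I^2$, and being free it splits off. This proves (2).

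$(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$. Apply \ref{c_iyengar} to the given deformation $S\to R$, whose conormal module is free of rank $c$, and to $Q\to R$, respectively.

$(3)\Rightarrow(4)$. Central elements are radical.

$(4)\Rightarrow(0)$. If $f_i$ is not isolated, then some member of $\bm x$ divides both $f_i$ and another $f_j$. By Theorem~\ref{thmB}, every radical element of $\pi^2(R)$ vanishes on $f_i$. So all these radical elements lie in the span of the $f_i^\vee$ with $f_i$ isolated, and there must be at least $c$ isolated monomials.
\end{proof}

The proof also identifies the elements in question.

\begin{corollary}
An element of $\pi^2(R)$ is central if and only if it is radical, if and only if it lies in the span $Z$ of the $f_i^\vee$ with $f_i$ isolated.
\end{corollary}

\begin{proof}
Central elements are radical, and we have just seen that the radical elements of $\pi^2(R)$ lie in $Z$. By $(0)\Rightarrow(3)$, the central elements of $\pi^2(R)$ form a space of rank at least that of $Z$.
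\end{proof}

\section{The span of the support variety}\label{s_support}

We keep the monomial hypothesis, and finish with the additional condition in \cite[Corollary~4.7]{BGP25}.

\begin{chunk}\label{c_support}
Let $K$ be an algebraic closure of $k$, and let $Q_\m\to\widetilde Q$ be a flat local extension with $\widetilde Q/\m\widetilde Q=K$. For $\lambda\in K^n$ put $h_\lambda=\sum_i\tilde\lambda_if_i$, where $\tilde\lambda_i\in\widetilde Q$ lifts $\lambda_i$. By \cite[Theorem~5.2.4]{Pol21}, the \textbf{cohomological support variety} of $R$ may be described as
\[
\V_R(R)=\{\lambda\in K^n : \pdim_{\widetilde Q/(h_\lambda)}(\widetilde Q/I\widetilde Q)=\infty\}\cup\{0\}\,,
\]
independently of the choice of lifts.
\end{chunk}

\begin{proposition}
The variety $\V_R(R)$ spans the subspace $\{\lambda : \lambda_i=0\text{ whenever $f_i$ is isolated}\}$. Hence the conditions of Theorem~\ref{thmA} hold if and only if $\V_R(R)$ lies in a linear subspace of codimension $c$.
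\end{proposition}

\begin{proof}
The ring $\widetilde Q$ is regular, $\bm x$ is a regular sequence in it, and the $f_i$ minimally generate $I\widetilde Q$. So we may assume $Q=\widetilde Q$.

Suppose that $f_i$ is isolated and $\lambda_i\neq0$, and set $J=(f_j:j\neq i)$. Modulo $J$, the element $h_\lambda$ is a unit multiple of $f_i$. So $I=J+(h_\lambda)$, and $h_\lambda$ is regular on $Q/J$ by Lemma~\ref{l_regular}. A finite free resolution of $Q/J$ over $Q$ therefore reduces modulo $h_\lambda$ to a finite free resolution of $R$ over $Q/(h_\lambda)$. Thus $\lambda\notin\V_R(R)$.

It remains to show that $\V_R(R)$ contains the $i$th standard basis vector when $f_i$ is not isolated. We may assume that $i=1$ and that $f_1,f_2$ have a common factor in $\m$. Set $P=Q/(f_1)$. The map $Q[e_1]\to P$ is a quasi-isomorphism, and $Q[X]$ is semifree over $Q[e_1]$. So $P\otimes_{Q[e_1]}Q[X]$ is a free resolution of $R$ over $P$, and
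\[
\Tor^P(R,k)\cong \mathrm{H}\big(k[X]/(e_1)\big)\,.
\]
Each $v_s$ from Lemma~\ref{l_chain} is a cycle modulo $e_1$. Take $z=f_1^\vee$ in the proof of Theorem~\ref{thmB}. The functional $\beta_s$ vanishes on $(e_1)+(X)^2$, which contains all boundaries of $k[X]$, but $\beta_s(v_s)\neq0$ by \eqref{e_value}. So $v_s$ is not a boundary modulo $e_1$. Therefore $\Tor^P_{2s+1}(R,k)\neq0$ for all $s\geqslant0$, and $\pdim_PR=\infty$.
\end{proof}

\begin{thebibliography}{FFK+26}

\bibitem[AH87]{AH87}
L.~L. Avramov and S.~Halperin, \emph{On the non-vanishing of cotangent homology}, Comment. Math. Helv. \textbf{62} (1987), 169--184.

\bibitem[Avr82]{Avr82}
L.~L. Avramov, \emph{Free Lie subalgebras of the cohomology of local rings}, Trans. Amer. Math. Soc. \textbf{270} (1982), 589--608.

\bibitem[Avr89]{Avr89}
L.~L. Avramov, \emph{Homological asymptotics of modules over local rings}, Commutative algebra (Berkeley, CA, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 33--62.

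\bibitem[Avr10]{Avr10}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Mod. Birkh\"auser Class., Birkh\"auser, 2010, 1--118.

\bibitem[BGP24]{BGP24}
B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{Bounds on cohomological support varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024); arXiv:2210.15574.

\bibitem[BGP25]{BGP25}
B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv:2506.10827 (2025).

\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[FFK+26]{FFK26}
K.~Fagerstrom, J.~Faur, B.~Katz, K.~Mohana Sundaram, S.~Stern, and R.~Watson, \emph{Cohomological support varieties for monomial ideals}, arXiv:2605.29103 (2026).

\bibitem[Gin26]{Gin26}
M.~Gintz, \emph{Cohomological support varieties of certain monomial ideals}, arXiv:2602.16431 (2026).

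\bibitem[Iye01]{Iye01}
S.~Iyengar, \emph{Free summands of conormal modules and central elements in homotopy Lie algebras of local rings}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1563--1572.

\bibitem[Kap62]{Kap62}
I.~Kaplansky, \emph{$R$-sequences and homological dimension}, Nagoya Math. J. \textbf{20} (1962), 195--199.

\bibitem[L\"of94]{Lof94}
C.~L\"ofwall, \emph{Central elements and deformations of local rings}, J. Pure Appl. Algebra \textbf{91} (1994), 183--192.

\bibitem[Pol21]{Pol21}
J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

\bibitem[Sha69]{Sha69}
J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\end{thebibliography}

\end{document}
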